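\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\LARG}{\mathrm{LARG}}

\begin{document}
\title[Uniqueness of infinite random geometric graphs]{A short proof of the uniqueness of infinite random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a countable dense subset of $\R^n$ with the $L_\infty$-metric, and join each pair of points at distance less than $1$ independently with probability $p\in(0,1)$. By a theorem of Bonato and Janssen, if no two points of $V$ differ by an integer in any coordinate, then the resulting graph almost surely has an isomorphism type $GR_n$ which depends only on $n$. We give a short proof, in which the geometric work is done by the inequality $\fl{x}+\fl{y}\le\fl{x+y}$. The condition on $V$ is missing from the original preprint. We show that it is necessary as well as sufficient for obtaining $GR_n$.
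\end{abstract}

\maketitle

\section{Introduction}

In a geometric random graph the vertices are points of a metric space, and only nearby points may be joined; the book \cite{pen} covers the finite theory. With infinitely many vertices, a random model may produce essentially one graph. The classical case is due to Erd\H{o}s and R\'enyi \cite{er}: joining the pairs of a countably infinite set independently with probability $p\in(0,1)$ almost surely yields the \emph{Rado graph}.

Bonato and Janssen \cite{bj} found a geometric counterpart. Given a countable subset $V$ of a metric space, $\delta>0$ and $p\in(0,1)$, their \emph{Local Area Random Graph} $\LARG(V,\delta,p)$ joins each pair of points of $V$ at distance less than $\delta$ independently with probability $p$. Their main theorem \cite[Theorem~10]{bj} concerns dense subsets of $\R^n$ with the $L_\infty$-metric. It says that an adjacency property, which these random graphs have almost surely, determines a single isomorphism type $GR_n$. Balister, Bollob\'as, Gunderson, Leader and Walters \cite{bbglw} proved that no other finite-dimensional normed space behaves in this way for typical $V$. For infinite-dimensional spaces see \cite{bwz,bjq,wtl}, and for circles see \cite{as}.

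The statement of the theorem needs care. The 2009 preprint asserts it for all countable dense sets, and in that form it is false; see \cite[Theorem~2(i)]{bbglw}. Later papers \cite{as,bbglw,bjq} quote it with a non-integrality condition. Call $V\subseteq\R^n$ \emph{integer distance free at level $\delta$}, or \emph{$\delta$-i.d.f.}, if
\[
u_i-v_i\notin\delta\Z\qquad\text{for all distinct }u,v\in V\text{ and all }1\le i\le n.
\]
We prove the theorem for all countable dense sets of this kind, in all dimensions and for all thresholds; see Theorem~\ref{main}. Theorem~\ref{sharp} shows that no other countable dense set gives $GR_n$. It is not used in the proof of Theorem~\ref{main}. The non-isomorphism theorem of \cite{bj} for the Euclidean plane is a separate result, which we do not treat.

The proof in \cite{bj} fixes an anchor point, splits each coordinate into a quotient and a remainder, and builds an isomorphism by back-and-forth while preserving the quotients and the order of the remainders. A lemma converts these conditions into information about distances. Each new vertex is placed between its two nearest remainders, and an analysis of three cases shows that its intended neighbours are within reach. Bonato, Janssen and Quas \cite{bjq} also work with ordered remainders, and a related back-and-forth argument appears in \cite{bbglw}.

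We keep the adjacency property and the back-and-forth method of \cite{bj}, but impose one condition on \emph{differences}: $f(u)-f(v)$ must lie in the same cube of the integer grid as $u-v$. This describes the same partial maps, but with no anchor, remainders or orderings. The possible images of a new vertex form an intersection of unit cubes, one inequality shows that this intersection is non-empty, and the required distances are correct by construction. Thus both the conversion lemma and the case analysis disappear. The argument also gives the theorem of \cite{bjq} on the space of convergent sequences, without the estimates on limits needed there; see Theorem~\ref{ck}. Extending a map by intersecting cubes is a classical idea from the theory of Lipschitz maps \cite{ap,mcs}, and integer parts of differences are familiar as Shi's coordinates for alcoves \cite{shi}.

All graphs are simple and undirected. We write $d(x,y)=\max_i|x_i-y_i|$ for the metric on $\R^n$, $B_r(x)$ for the open ball of radius $r$ about $x$, and $d_G$ for distance in a graph $G$. Floors, maxima, minima and inequalities of vectors are taken coordinatewise; in particular, $x<y$ means that $x_i<y_i$ for every $i$. The all-ones vector is $\one$, and $e_1,\dots,e_n$ is the standard basis. No result from the papers cited above is used in the proofs.

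\section{Geometrically e.c.\ graphs}\label{geo}

The definitions in this section and Theorem~\ref{random} come from \cite{bj}. Let $G$ be a graph whose vertex set $V$ is countable and dense in $\R^n$. A vertex $z\notin A\cup B$ is \emph{correctly joined} to $A$ and $B$ if it is adjacent to every vertex of $A$ and to none of $B$. We call $G$ a \emph{geometric $\delta$-graph} if the following hold.
\begin{enumerate}
\item Adjacent vertices are at distance less than $\delta$.
\item For every $x\in V$ and all disjoint finite sets $A,B\subseteq V\cap B_\delta(x)$, there are vertices $z\ne x$ arbitrarily close to $x$ which are correctly joined to $A$ and $B$.
\end{enumerate}
Item (2) is the \emph{geometrically existentially closed} (e.c.) property. In \cite{bj} it is also required that $A\cup B\subseteq B_\delta(z)$, which is automatic for $z$ close to $x$.

\begin{theorem}\label{random}
If $V$ is countable and dense in $\R^n$, $\delta>0$ and $p\in(0,1)$, then $\LARG(V,\delta,p)$ is almost surely a geometric $\delta$-graph.
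\end{theorem}

\begin{proof}
Item (1) always holds. Fix $x,A,B$ as in (2) and a rational $\epsilon>0$. Infinitely many vertices $z\in B_\epsilon(x)$ outside $A\cup B\cup\{x\}$ satisfy $A\cup B\subseteq B_\delta(z)$. They are correctly joined independently, each with probability $p^{|A|}(1-p)^{|B|}>0$, so almost surely one of them is. There are countably many choices of $x,A,B,\epsilon$.
\end{proof}

Dividing all points by $\delta$ turns a geometric $\delta$-graph into a geometric $1$-graph, and a $\delta$-i.d.f.\ set into a $1$-i.d.f.\ set, and conversely. We therefore take all thresholds to be $1$ in the proofs. Applying (2) at any vertex $x$ of an open set $U$ gives the form in which we use it.
\begin{itemize}
\item[$(*)$] If $U$ is a non-empty open set, and $A,B$ are disjoint finite sets of vertices with $A\cup B\subseteq B_1(y)$ for all $y\in U$, then some vertex in $U$ is correctly joined to $A$ and $B$.
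\end{itemize}

\section{Isomorphism results}\label{iso}

Here is the theorem of Bonato and Janssen.

\begin{theorem}\label{main}
Let $\delta,\gamma>0$, and let $V$ and $W$ be countable dense subsets of $\R^n$ which are $\delta$-i.d.f.\ and $\gamma$-i.d.f., respectively. Then every geometric $\delta$-graph $G$ on $V$ is isomorphic to every geometric $\gamma$-graph $H$ on $W$.
\end{theorem}

Fix such $G$ and $H$, scaled so that $\delta=\gamma=1$. If $x\in\R^n$ has no integer coordinate, then its \emph{cell} is the open cube
\[
Q(x)=\{y:\fl{x}<y<\fl{x}+\one\}.
\]
Note that $Q(-x)=-Q(x)$, and that every cell is either contained in $B_1(0)=(-1,1)^n$ or disjoint from it. An isomorphism $u\mapsto u'$ between finite induced subgraphs of $G$ and $H$ is \emph{good} if $s'-t'$ and $s-t$ lie in the same cell for all distinct $s,t$ in its domain. The inverse of a good map is good.

\begin{lemma}\label{extend}
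For every $v\in V$, every good map extends to a good map defined at $v$.
\end{lemma}

\begin{proof}
Let $X$ be the domain. We may assume that $v\notin X$, and also that $X\neq\emptyset$, since otherwise any image of $v$ will do. As $V$ is i.d.f., we can define the open set
\[
U=\{z\in\R^n: z-u'\in Q(v-u)\text{ for all }u\in X\}.
\]
With $c_u=u'+\fl{v-u}$, this is the box given by $\max_u c_u<z<\min_u c_u+\one$. For all $s,t\in X$ we have $\fl{v-s}+\fl{s-t}\le\fl{v-t}$, and so
\begin{equation}\label{key}
c_s-c_t\le (s'-t')-\fl{s-t}<\one,
\end{equation}
because the map is good. Hence $U$ is non-empty.

For $z\in U$ and $u\in X$, the vectors $z-u'$ and $v-u$ lie in the same cell. Therefore $z\ne u'$, and
\begin{equation}\label{near}
d(z,u')<1\quad\Longleftrightarrow\quad d(v,u)<1.
\end{equation}
By (\ref{near}) and $(*)$, there is a vertex $z\in U$ of $H$ such that, for each $u\in X\cap B_1(v)$, the vertex $z$ is adjacent to $u'$ exactly when $v$ is adjacent to $u$. For the remaining $u\in X$, both distances in (\ref{near}) are at least $1$, so neither pair is an edge. Set $v'=z$.
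\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Enumerate $V$ and $W$, and start with the empty map. At step $k$, apply Lemma~\ref{extend} to put the $k$-th vertex of $V$ in the domain. Then apply it to the inverse map, with $G$ and $H$ exchanged, to put the $k$-th vertex of $W$ in the range. The union of these maps is an isomorphism from $G$ onto $H$.
\end{proof}

Countable dense i.d.f.\ sets exist: choose a point in each rational ball in turn, avoiding the countably many hyperplanes excluded by the earlier choices. Theorems~\ref{random} and~\ref{main} now give the probabilistic statement.

\begin{corollary}
For each $n\ge1$ there is a graph $GR_n$ such that, for all $\delta>0$, all $p\in(0,1)$ and all countable dense $\delta$-i.d.f.\ sets $V\subseteq\R^n$, almost surely $\LARG(V,\delta,p)\cong GR_n$.
\end{corollary}

The proof does not need the number of coordinates to be finite. Let $K$ be a non-empty compact metric space, and let $C(K)$ be the space of continuous real functions on $K$ with the supremum metric. Define geometric $1$-graphs as before, and call $V\subseteq C(K)$ i.d.f.\ if the difference of two distinct members never takes an integer value. Taking $K=\N\cup\{\infty\}$ below recovers the theorem on convergent sequences in \cite[Section~4]{bjq}.

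\begin{theorem}\label{ck}
Any two geometric $1$-graphs on countable dense i.d.f.\ subsets of $C(K)$ are isomorphic.
\end{theorem}

\begin{proof}
Regard the values of a function as its coordinates. By compactness, $B_1(0)=\{y:-\one<y<\one\}$, so again each cell is contained in this ball or disjoint from it. In Lemma~\ref{extend}, each $c_u$ is continuous because $v-u$ takes no integer value. Thus $U$ is open, by compactness, and by (\ref{key}) it contains the average of the continuous functions $\max_u c_u$ and $\min_u c_u+\one$. The rest of the proof of Theorem~\ref{main} applies unchanged.
\end{proof}

\section{Non-isomorphism results for sets with integer differences}\label{non}

We return to $\R^n$, and show that the hypothesis of Theorem~\ref{main} is exactly what is needed to obtain $GR_n$.

\begin{theorem}\label{sharp}
A geometric $\delta$-graph on a countable dense set $V\subseteq\R^n$ is isomorphic to $GR_n$ if and only if $V$ is $\delta$-i.d.f.
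\end{theorem}

Let $G$ be a geometric $1$-graph on a countable dense set $V\subseteq \R^n$, and write $N_k(u)=\{v\in V:d_G(u,v)\le k\}$. Call two distinct vertices \emph{aligned} if they differ by an integer in some coordinate. We show that alignment can be recognized from the graph alone. The first step is a form of \cite[Theorem~4]{bj}.

\begin{lemma}\label{balls}
For all $u\in V$ and all integers $k\ge2$, we have $N_k(u)=V\cap B_k(u)$.
\end{lemma}

\begin{proof}
The triangle inequality gives $N_k(u)\subseteq B_k(u)$. Given $v\in V\cap B_k(u)$, choose $\epsilon>0$ with $d(u,v)/k+2\epsilon<1$, and let $U_j=B_\epsilon(u+j(v-u)/k)$ for $0\le j\le k$. Points in consecutive balls are at distance less than $1$. Put $z_0=u$. For $j=1,\dots,k-1$, use $(*)$ to choose a vertex $z_j\in U_j$ adjacent to $z_{j-1}$, and also to $v$ when $j=k-1$. This gives a walk of length $k$ from $u$ to $v$.
\end{proof}

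\begin{lemma}\label{aligned}
Distinct vertices $u,v$ are aligned if and only if there are a vertex $w$ and integers $k,\ell\ge2$ such that
\[
\emptyset\ne N_2(w)\cap N_k(u)=N_2(w)\cap N_\ell(v)\ne N_2(w).
\]
\end{lemma}

\begin{proof}
Since $V$ is dense, an open box is determined by the vertices it contains. By Lemma~\ref{balls}, the displayed condition is therefore equivalent to
\begin{equation}\label{boxes}
\emptyset\ne B_2(w)\cap B_k(u)=B_2(w)\cap B_\ell(v)\ne B_2(w).
\end{equation}
Suppose that (\ref{boxes}) holds. In some coordinate $i$, the common box has an endpoint different from the corresponding endpoint of $B_2(w)$. That endpoint must come from both $B_k(u)$ and $B_\ell(v)$. Hence $u_i+k=v_i+\ell$ or $u_i-k=v_i-\ell$, and $u,v$ are aligned.

Conversely, suppose that $u_i-v_i\in\Z$. Choose integers $k,\ell\ge d(u,v)+3$ with $u_i+k=v_i+\ell$. Let $y=u+ke_i$, and choose a vertex $w\in B_1(y)$. Then $y\in B_2(w)\subseteq B_3(y)$. For $x\in B_3(y)$, each of the conditions $x\in B_k(u)$ and $x\in B_\ell(v)$ is equivalent to $x_i<y_i$. So both intersections in (\ref{boxes}) equal $\{x\in B_2(w):x_i<y_i\}$, which is non-empty and omits $y$.
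\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Sufficiency is Theorem~\ref{main}. For necessity, scale so that $\delta=1$, and realize $GR_n$ as a geometric $1$-graph on a dense $1$-i.d.f.\ set. It has no aligned pair. By Lemma~\ref{aligned}, isomorphisms preserve aligned pairs, so $V$ has none either.
\end{proof}

For example, $\LARG(\mathbb Q^n,1,p)$ is almost surely a geometric $1$-graph which is not isomorphic to $GR_n$. This refutes the unrestricted statement in the preprint version of \cite{bj}.

Uniqueness can fail even on one fixed vertex set, as was shown in \cite{bbglw}. To see this from Lemma~\ref{aligned}, take a countable dense $1$-i.d.f.\ set, choose two of its points $a,b$ with $0<d(a,b)<1$, and add the points $a+e_1$ and $b+e_1$. These four points are the only ones in aligned pairs. Whether they span an edge is therefore an isomorphism invariant of geometric $1$-graphs on this set, and this event has probability strictly between $0$ and $1$.

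\end{document}
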